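\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}
\title[The index of topologically minimal surfaces]
{On the index of topologically minimal surfaces of high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed connected topologically minimal surfaces in $\textrm{(surface)}\times I$ that do not lie in a ball, and compute all of their indices. It follows that an irreducible $3$-manifold with an incompressible surface of genus $g$ has topologically minimal surfaces of every index and of every genus at least $2g$.
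\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected orientable surface $S$ in an orientable $3$-manifold $M$. Its {\em disk complex} $\D_S$ has
\begin{itemize}
\item a vertex for each isotopy class of compressing disks for $S$, and
\item a simplex for each finite set of classes that can be realized disjointly.
\end{itemize}

Following Bachman \cite{Bachman1}, we call $S$ {\em topologically minimal} when $\D_S$ is not contractible. Its {\em topological index} is then the least $n$ for which $\D_S$ fails to be $(n-1)$-connected, where $(-1)$-connected means non-empty. Indices $0$, $1$ and $2$ correspond to incompressible, strongly irreducible and critical surfaces.

Surfaces of higher index are harder to recognize. Bachman and Johnson \cite{Bachman-Johnson} realized each index in a manifold built for that index, and Campisi and Rathbun \cite{Campisi-Rathbun} did so with hyperbolic manifolds. For the index $2h-1$ of the genus $h\ge 2$ Heegaard surface of $S^3$, see \cite{Appel}, \cite{Campisi-Torres}, \cite{Iguchi}. Lee \cite{Lee} started with an arbitrary closed orientable incompressible surface $F$ of genus $g\ge 1$, and formed a surface $F_n$ from $n+1$ parallel copies of $F$, with one vertical tube between each copy and the next. He proved that $F_n$ is topologically minimal. This disproved the conjecture \cite[Conjecture 5.7]{Bachman1} that $F_0$ and $F_1$ are the only connected examples in $F\times I$. For $n\ge 2$ he showed that the index of $F_n$ lies between $2$ and $n$, and he asked for its value.

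In this paper we answer Lee's question and find the classification that replaces Bachman's conjecture. Let $F_{n,s}$ be $F_n$ stabilized $s$ times. It is a Heegaard surface of $F\times I$ of genus $(n+1)g+s$. By a theorem of Scharlemann and Thompson \cite{Scharlemann-Thompson}, every Heegaard surface of $F\times I$ is isotopic to $F_0$ or $F_1$ stabilized some number of times. So it is determined by its genus and by whether it separates the two boundary components. Thus $F_{n,s+2g}$ is isotopic to $F_{n+2,s}$, and the surfaces $F_{n,s}$ with $n\ge 0$ and $0\le s<2g$ list each Heegaard surface of $F\times I$ exactly once.

\begin{theorem}\label{thm:index}
Let $F$ be a closed connected orientable incompressible surface of genus $g\ge 1$ in an irreducible orientable $3$-manifold $M$, and let $0\le s<2g$.
\begin{enumerate}
\item If $n\ge 1$, then $F_{n,s}$ is topologically minimal of index exactly $n+2s$.
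\item If $s\ge 1$, then the disk complex of $F_{0,s}$ is contractible.
\end{enumerate}
In particular $F_n$ has index $n$, and $M$ contains topologically minimal surfaces of every index and of every genus at least $2g$.
\end{theorem}

\begin{theorem}\label{thm:class}
A closed connected surface in the interior of $F\times I$ that does not lie in a ball is topologically minimal if and only if it is isotopic to $F$ or to some $F_{n,s}$ with $n\ge 1$ and $0\le s<2g$.
\end{theorem}

So there are only finitely many such surfaces of each index $i$. They have genus at most $(i+1)g$, with equality only for $F_i$.

Irreducibility is used only to pass from disks to their boundaries. If the disk complex is defined by boundary curves, as in \cite{Campisi-Torres}, then Theorem \ref{thm:index} holds for every $M$. With the definition above, $F_{n,s}$ ($n\ge1$) is still topologically minimal in a reducible $M$, of index at most $n+2s$.

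The main difficulty is the lower bound for the index. We use the families of isotopies and the shadows of \cite[Section 3]{Bachman1}, together with bridge disks, which play the role of the edge-compressing disks of \cite{Bachman2}. A comparison of the number of tangencies with the Euler characteristic is also used by Iguchi \cite{Iguchi} in $S^3$.

\section{Null-homotopies in complexes of disks}

This section gives conditions under which a complex of disks is highly connected. For a complex $X$, let $\ind X$ be the largest $q\in\{0,1,\dots,\infty\}$ such that $X$ is $(q-2)$-connected. Thus $\ind X=\infty$ if $X$ is contractible, and the topological index of $S$ is $\ind\D_S$. We have $\ind X\ge q$ if and only if every finite subcomplex $L$ of dimension at most $q-2$ is {\em null-homotopic}, that is, its inclusion extends over the cone on $L$. Here $L$ may be empty, of dimension $-1$. We write $|\sigma|$ for the number of vertices of a simplex $\sigma$.

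The first lemma is the usual link argument; compare \cite{Hatcher-Vogtmann}.

\begin{lemma}\label{lem:link}
Let $X_0$ be a full subcomplex of a simplicial complex $X$. For each non-empty simplex $\sigma$ with no vertex in $X_0$, let $X_\sigma$ be the intersection of $X_0$ with the link of $\sigma$.
\begin{enumerate}
\item If $|\sigma|-1+\ind X_\sigma\ge q$ for all $\sigma$, then $(X,X_0)$ is $(q-1)$-connected. So $\ind X\ge q$ implies $\ind X_0\ge q$.
\item If $X_0$ and all $X_\sigma$ with $|\sigma|<q$ are contractible, then $\ind X\ge q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $X$ from $X_0$ by attaching $\sigma*X_\sigma$ along $\partial\sigma*X_\sigma$, in order of increasing $|\sigma|$. The former is a cone on the latter, and $\ind(\partial\sigma*X_\sigma)\ge|\sigma|-1+\ind X_\sigma$. This gives (1). In (2), the attachments with $|\sigma|<q$ produce a contractible subcomplex containing the $(q-2)$-skeleton.
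\end{proof}

The second lemma is a selection theorem in the style of Michael \cite{Michael}. Let $Y$ be a finite complex of convex cells. A family $(X_y)_{y\in Y}$ of subcomplexes of $X$ is {\em open} if each simplex of $X$ lies in $X_y$ for an open set of $y$. A {\em selection} over a closed set $Y_0\subset Y$ is a map $\varphi:Y_0\to X$ that sends some neighborhood of each $y\in Y_0$ into $X_y$. For an open family, compactness then gives $\delta>0$ such that $\varphi(y)\in X_z$ whenever $|y-z|<\delta$.

\begin{lemma}\label{lem:select}
Let $(X_y)$ be an open family and $Y_0$ a possibly empty subcomplex of $Y$. Suppose that $\ind X_y>d$ whenever $y$ lies in an open $d$-cell outside $Y_0$. Then every selection over $Y_0$ extends to a selection over $Y$.
\end{lemma}

\begin{proof}
We extend over one cell at a time, beginning with a radial extension over a thin collar of its boundary. So we may assume that $Y$ is a $d$-ball, $Y_0=\partial Y$, and every $X_y$ is $(d-1)$-connected. For a finite subcomplex $C$ of $X$ put
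\[
C(y,\delta)=C\cap\bigcap_{|z-y|<\delta}X_z .
\]
By compactness there are $C_0$ and $\delta_0$ such that $C_0(y,\delta_0)$ is non-empty for all $y$, and contains $\varphi(y)$ for $y\in Y_0$.

Suppose that $C_j$ and $\delta_j$ are given, with $j<d$. For each $z$ choose a finite subcomplex $E_z\subset X_z$ that contains $C_j\cap X_z$ and in which the $j$-skeleton of $C_j\cap X_z$ is null-homotopic. Choose $0<r_z<\delta_j/2$ so that $E_z\subset X_{z'}$ for $|z'-z|<2r_z$. Finitely many of the open balls of radius $r_z$ about $z$ cover $Y$. Let $C_{j+1}$ be the union of $C_j$ and the corresponding $E_z$, and let $\delta_{j+1}$ be the least of the corresponding $r_z$. Then, for every $y$, each map of a $j$-sphere to $C_j(y,\delta_j/2)$ is null-homotopic in $C_{j+1}(y,\delta_{j+1})$.

Triangulate $Y$ with mesh less than $\delta_d/2$, and pick a point $y_\tau$ in each simplex $\tau$. We extend $\varphi$ over successive skeleta so that $\varphi(\tau)\subset C_j(y_\tau,\delta_j)$ for each $j$-simplex $\tau$ outside $Y_0$. This is possible because the boundary of a $(j+1)$-simplex $\tau$ has already been mapped into $C_j(y_\tau,\delta_j/2)$. The result is a selection, since $\varphi(\tau)\subset X_y$ for all $y\in\tau$.
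\end{proof}

Now let $\Sigma$ be a properly embedded surface in a $3$-manifold $N$. A {\em complex of disks} $\B$ has as vertices some set of embedded disks in $N$, each of which misses $\partial N$ or meets it in one boundary arc. These are actual disks, not isotopy classes. The simplices are the finite sets of pairwise disjoint vertices, and we use the same letter for a simplex and for the union of its disks. For $U\subset N$, let $\B(U)$ be the subcomplex spanned by the disks contained in $U$.

Let $Q\subset N$ be a compact properly embedded arc or surface transverse to $\Sigma$. A {\em position} of $Q$ is an image $Q'$ of $Q$, under an isotopy of $N$ fixed on $\partial N$, that is transverse to $\Sigma$ except at a finite number $p(Q')$ of non-degenerate tangencies.

The next construction is taken from the proof of \cite[Theorem 3.2]{Bachman1}. Let $L$ be a finite subcomplex of $\B$ whose disks miss $\partial Q$. Each vertex $D$ of $L$ can be shrunk off $Q$ within a small neighborhood of $D$, keeping $\partial N$ fixed. Inverting this motion gives an isotopy $\psi^D_u$, $0\le u\le 1$, starting at the identity and constant for $u\ge 1/2$, such that $\psi^D_{1/2}(Q)$ misses $D$. We give disjoint disks disjoint supports. By general position, $\psi^D_u(Q)$ is transverse to $\Sigma$ except at finitely many times, at each of which there is one non-degenerate tangency.

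Let $CL$ be the union of the cubes $[0,1]^\sigma$ over the simplices $\sigma$ of $L$, including the empty one. It is a cone whose {\em base} $\{t:\max t_D=1\}$ is identified with $L$ radially. For $t\in CL$ the maps $\psi^D_{t_D}$ commute, and we set
\[
Q_t=\Big(\prod_D\psi^D_{t_D}\Big)(Q).
\]
Then $Q_t$ misses $D$ when $t_D\ge 1/2$. Subdivide each coordinate interval at its times of tangency. If $t$ lies in an open $d$-cell of the resulting subdivision of $CL$, then
\begin{equation}\label{eq:codim}
p(Q_t)\le \dim L+1-d .
\end{equation}

\begin{lemma}\label{lem:sweep}
The subcomplex $L$ is null-homotopic in $\B$ if either of the following holds.
\begin{enumerate}
\item $\ind\B(N-Q')\ge\dim L+2-p(Q')$ for every position $Q'$ of $Q$.
\item $Q$ is a two-sided surface, and $\B(N-Q')$ is contractible whenever $Q'$ is a position, without tangencies, of a non-empty union of nearby parallel copies of $Q$.
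\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the open family $X_t=\B(N-Q_t)$. Over the base, let $\varphi(t)\in L$ have barycentric coordinates proportional to $\max(t_D-3/4,0)$. This is a selection, and it is homotopic to the inclusion of $L$. By \eqref{eq:codim} and Lemma \ref{lem:select}, it extends over $CL$.

For (2), apply the construction to a union of $\dim L+2$ parallel copies $Q^j$ of $Q$. By \eqref{eq:codim}, for each $t$ at least one $Q^j_t$ is transverse to $\Sigma$. Let $X_t$ be the union of the complexes $\B(N-Q^j_t)$ over these $j$. All intersections of these complexes are contractible, so $X_t$ is contractible. The family is open, and the same selection extends over $CL$.
\end{proof}

\section{Lower bound for the index}

Let $P=F\times I$, and let $S\subset\Int P$ be a closed connected surface of genus $h\ge 1$. Since $P$ embeds in $\mathbb R^3$, the surface $S$ is orientable and separating. Let $\CC_S$ be the complex whose vertices are the isotopy classes of boundaries of compressing disks for $S$ in $P$, with simplices given by disjointness.

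Suppose that $P$ is a product neighborhood of an incompressible surface in $M$. A compressing disk in $M$ can be surgered into $P$, so taking boundaries gives a simplicial map $\D_S\to\CC_S$. If $M$ is irreducible and $S$ does not lie in a ball, then $M$ cut along $S$ is irreducible. A compressing disk is then determined up to isotopy by its boundary and its side, and the preimage of each simplex of $\CC_S$ is a simplex. So in this case
\begin{equation}\label{eq:DC}
\D_S\simeq\CC_S .
\end{equation}

A {\em shadow} is an embedded disk in $\Int P$, transverse to $S$, whose boundary is an essential curve of $S$ and whose interior meets $S$ only in curves that are inessential in $S$. Let $\A$ be the complex of disks whose vertices are all the shadows.

\begin{lemma}\label{lem:retract}
The complex $\CC_S$ is a retract of $\A$, and of $\D_S$ for any $M$ as above, irreducible or not. In particular $\ind\CC_S\ge\ind\A$.
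\end{lemma}

\begin{proof}
Cut a shadow $D$ along $S$. The piece containing $\partial D$ shows that $\partial D$ is null-homotopic in one side of $S$. By Dehn's lemma, taking boundaries is therefore a simplicial map $\A\to\CC_S$.

For a right inverse, represent the vertices of $\CC_S$ by geodesics in a metric of constant curvature on $S$. Give each side of $S$ in $P$ a metric with strictly convex boundary, and span each curve by a least area disk in a side where it compresses. By Meeks and Yau \cite{Meeks-Yau}, these disks are properly embedded, and two of them are disjoint if their boundaries are. This gives simplicial right inverses into both $\A$ and $\D_S$.
\end{proof}

For the rest of this section and in the next, assume that $\pi_1(S)\to\pi_1(P)$ is non-trivial. This holds for Heegaard surfaces. We use it through the following observation.

\begin{itemize}
\item[$(*)$] Remove from $S$ the disks bounded by finitely many disjoint inessential curves. What remains is connected and carries $\pi_1(S)$, so it does not lie in a simply connected subset of $P$.
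\end{itemize}

\begin{lemma}\label{lem:ball}\
\begin{enumerate}
\item If a ball $B\subset\Int P$ with $\partial B$ transverse to $S$ contains an essential curve of $S$, then $\partial B$ contains a shadow.
\item If some component of an open set $U\subset\Int P$ is an open ball containing an essential curve of $S$, then $\A(U)$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
If all curves of $S\cap\partial B$ were inessential, then by $(*)$ the disks they bound would contain $S\cap B$. So some curve is essential, and one that is innermost on $\partial B$ among the essential curves bounds a shadow.

For (2), take finitely many vertices of $\A(U)$. Choose a ball $B$ in the given component whose interior contains the essential curve and those of the chosen disks that lie in the component. A shadow in $\partial B$ is disjoint from all of the chosen disks. So every finite subcomplex lies in a cone.
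\end{proof}

An arc $K\subset P$ is {\em unknotted} if it is properly isotopic to $\{x\}\times I$. A {\em column} with {\em core} $K$ is a regular neighborhood $T$ of an unknotted arc $K$ whose frontier annulus, the {\em wall}, is transverse to $S$. A circle in which $S$ meets the wall is a {\em meridian} if it is essential in the wall. Let $k(T)$ be the number of meridians. It is odd exactly when $S$ separates the components of $\partial P$, and we call $S$ {\em odd} or {\em even} accordingly. Let $S_T$ be the union of the components of $S\cap T$ that contain a meridian, and put
\[
\mu(T)=k(T)-\chi(S_T).
\]
Note that $\mu(T)=0$ if $S\cap T$ consists of disks.

Given a column $T$, identify $H=\overline{P-T}$ with $F'\times I$, where $F'$ is $F$ minus an open disk. We do this so that the meridians $c_1,\dots,c_k$ are horizontal circles, numbered from the bottom, and the other circles of $S$ on the wall lie in $\lambda\times I$ for a short arc $\lambda\subset\partial F'$. A {\em bridge disk} for $T$ is an embedded disk $D\subset H$, transverse to $S$ and to $\partial H$, such that
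\begin{itemize}
\item $D\cap\partial H$ is a vertical segment outside $\lambda\times I$ from some $c_i$ to $c_{i+1}$, and
\item $\partial D$ is the union of this segment and an arc in $S$.
\end{itemize}
The interior of $D$ may meet $S$ in arbitrary circles.

\begin{lemma}\label{lem:bridge}
Let $\sigma$ be a non-empty finite set of disjoint bridge disks for $T$, and let $T'$ be a thin regular neighborhood of $T\cup\sigma$. Then $T'$ is a column with the same core, and
\[
k(T')\le k(T)-2,\qquad \mu(T')\le\mu(T)+|\sigma|-1 .
\]
\end{lemma}

\begin{proof}
The first assertion holds because $T\cup\sigma$ collapses to $T$. The surface $S\cap T'$ is obtained from $S\cap T$ by attaching $|\sigma|$ bands along the meridians, and adding an annulus for each circle of $S\cap\sigma$. The boundaries of these annuli are inessential in the new wall. So all meridians of $T'$ arise from $c_1,\dots,c_k$ by band surgery.

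Divide the $c_i$ into runs, putting $c_i$ and $c_{i+1}$ in the same run if a disk of $\sigma$ joins them. Let $r\ge 1$ be the number of runs with more than one member. Draw an arc up the new wall that goes around the rim of one bridge disk in each of these $r$ runs, thereby avoiding the two meridians joined by that disk. The arc can be drawn to cross every other $c_i$ once and to avoid the other bridge disks, by moving vertically within runs and sideways only between them. It meets the surgered curves in $k-2r$ points, so $k(T')\le k-2r$.

The surface $S_{T'}$ is obtained from the union of $S_T$ and the bands by discarding the components that contain no meridian of $T'$. A discarded component contains a band, so there are at most $r$ of them, and each has Euler characteristic at most $1$. Hence $\chi(S_{T'})\ge\chi(S_T)-|\sigma|-r$, and $\mu(T')\le\mu(T)+|\sigma|-r$.
\end{proof}

Take $2g$ disjoint arcs that cut $F'$ into a disk, with endpoints outside $\lambda$. Their product with $I$, or any surface isotopic to it in $H$ rel boundary, is a {\em cutting system}. Each vertical side of each of its rectangles meets $S$ in $k$ points. We take parallel copies of a cutting system to have vertical sides too. An arc in a rectangle is {\em returning} if both of its ends are on the same vertical side.

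\begin{lemma}\label{lem:cut}
Let $Q$ be a cutting system transverse to $S$. If $S\cap Q$ has a returning arc, then $Q$ contains a bridge disk. If not, then the meridians and the arcs of $S\cap Q$ form $k$ disjoint connected graphs, one containing each $c_i$, whose regular neighborhoods in $S$ have genus $g$. In the second case $kg\le h$.
\end{lemma}

\begin{proof}
An outermost returning arc cuts off a bridge disk. If there is no returning arc, then in every rectangle the $i$-th points of the two sides are joined. So $2g$ arcs are attached to one side of $c_i$, in the same cyclic pattern in which the arcs defining $Q$ meet $\partial F'$. Since $S$ is orientable, a neighborhood of this graph has genus $g$.
\end{proof}

Put
\[
\nu_k=2(h-kg)+k-1 .
\]
Let $\nu$ be the minimum of $\nu_k$ over the integers $1\le k\le h/g$ that have the parity of $S$, and let $\nu=\infty$ if there are none. Since $\nu_k$ decreases with $k$, the minimum is attained at the largest such $k$.

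\begin{proposition}\label{prop:column}
For every column $T$, we have $\ind\A(P-T)\ge\nu-\mu(T)$.
\end{proposition}

\begin{proof}
Write $k=k(T)$ and $\mu=\mu(T)$. Let $\B$ be the complex of disks in $H$ whose vertices are the shadows that miss $T$ and the bridge disks for $T$.

\begin{claim}
If $Q'$ is a position of a cutting system and $p=p(Q')$, then $\ind\B(H-Q')\ge\nu-\mu-p$.
\end{claim}

To prove this, consider parallel copies $Q''$ of $Q'$ that are disjoint from $Q'$ and transverse to $S$. They exist arbitrarily close to $Q'$. There are three cases.

Case $1$. $k=0$.

There are no bridge disks. The wall and $Q''$ meet $S$ in disjoint circles, and they cut $P$ into balls. By $(*)$, one of the circles is essential in $S$. After a small push it lies in the open ball $\Int H-Q'$. So $\B(H-Q')$ is contractible by Lemma \ref{lem:ball}.

Case $2$. There are copies $Q''$ arbitrarily close to $Q'$ with a returning arc.

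Given finitely many vertices of $\B(H-Q')$, a close enough copy misses them all and contains a bridge disk. Again $\B(H-Q')$ is contractible.

Case $3$. $k\ge 1$, and no sufficiently close copy $Q''$ has a returning arc.

By Lemma \ref{lem:cut} we have $kg\le h$, so $\nu\le\nu_k$. Let $\sigma$ be a possibly empty finite set of disjoint bridge disks that miss $Q'$. Each of them is attached to $\partial H$ along one arc, so $U_\sigma=\Int H-Q'-\sigma$ is an open ball. Suppose that $U_\sigma$ contains no essential curve of $S$.

Let $G$ be the union of the components of $S\cap(T\cup Q'\cup\sigma)$ that contain a meridian. It is obtained from $S_T$ by attaching a graph along its $4gk+2|\sigma|$ endpoints. The other vertices of this graph are saddle tangencies, of valence four. Hence
\[
\chi(G)\ge\chi(S_T)-2gk-|\sigma|-p .
\]
Let $Z$ be a thin regular neighborhood of $G$ in $S$. Its boundary is non-empty and lies in $U_\sigma$, so every curve of $\partial Z$ bounds a disk in $S$. Apply Lemma \ref{lem:cut} to a copy $Q''$ so close to $Q'$ that it misses $\partial Z$. Since each component of $Z$ contains a meridian, we see that each has positive genus, and so lies in none of these disks. Therefore $S$ is obtained from $Z$ by capping off all boundary curves, and
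\[
2-2h\ \ge\ \chi(G)+1\ \ge\ k-\mu-2gk-|\sigma|-p+1 .
\]
That is, $|\sigma|\ge\nu_k-\mu-p$.

By Lemma \ref{lem:ball}, it follows that $\A(U_\sigma)$ is contractible whenever $|\sigma|<\nu-\mu-p$. There is nothing to prove if $\nu-\mu-p\le0$. Otherwise apply Lemma \ref{lem:link}(2) to $X=\B(H-Q')$ and the subcomplex $X_0$ spanned by shadows, for which $X_\sigma=\A(U_\sigma)$. This proves the claim.

\smallskip
Given a finite subcomplex of $\B$, we can choose a cutting system transverse to $S$ whose boundary misses its disks. So the claim and Lemma \ref{lem:sweep}(1) give $\ind\B\ge\nu-\mu$.

We now remove the bridge disks, by induction on $k$. There are none if $k\le 1$. Let $\sigma$ be a non-empty simplex of bridge disks. The shadows in its link span $\A(P-T-\sigma)$. This is an increasing union of complexes $\A(P-T')$, where $T'$ is as in Lemma \ref{lem:bridge}. By that lemma and induction,
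\[
|\sigma|-1+\ind\A(P-T-\sigma)\ge\nu-\mu .
\]
Lemma \ref{lem:link}(1), applied to $\A(P-T)\subset\B$, completes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\ind\CC_S\ge\nu$.
\end{proposition}

\begin{proof}
Let $K'$ be a position of an unknotted arc transverse to $S$. It is the core of arbitrarily thin columns that meet $S$ in disks, and these have $\mu=0$. So $\ind\A(P-K')\ge\nu$ by Proposition \ref{prop:column}. Lemma \ref{lem:sweep}(1), with the arc as $Q$, gives $\ind\A\ge\nu$. Now apply Lemma \ref{lem:retract}.
\end{proof}

\section{Contractible disk complexes}

In this section $S$ is odd and $g<h<3g$. We show that $\A$ is contractible, by comparing it with a complex of columns that have a single meridian.

For columns, write $T<T'$ if $T\subset T'$ and their walls are disjoint. Let $K$ be an unknotted arc, and $\tau$ a possibly empty simplex of $\A(P-K)$. Let $\T(K,\tau)$ be the complex whose vertices are the columns with core $K$ that miss $\tau$, and whose simplices are the chains $T_0<\dots<T_j$. Let $\T_k(K,\tau)$ be the subcomplex spanned by the columns with at most $k$ meridians.

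\begin{lemma}\label{lem:thin}
The complex $\T_1(K,\tau)$ is contractible.
\end{lemma}

\begin{proof}
We drop $(K,\tau)$ from the notation. Any finitely many columns in $\T$ contain a common thinner one, so $\T$ is contractible. It therefore suffices to show that $\T_{k-2}\subset\T_k$ is a homotopy equivalence for each odd $k\ge 3$.

Take a chain of columns that all have $k$ meridians, and let $T$ be its largest member. The intersection of $\T_{k-2}$ with the link of this chain is a join. One factor is the complex $\LL$ spanned by the columns $T'>T$ in $\T_{k-2}$. By Lemma \ref{lem:link}(1), we need only show that $\LL$ is contractible.

Let $\E$ be the complex of bridge disks for $T$ that miss $\tau$. There are cutting systems that miss $\tau$. Since $kg>h$, each one that is transverse to $S$ contains a bridge disk, by Lemma \ref{lem:cut}. As in Case $2$ above, the disks of $\E$ that miss any given position of such a system span a contractible complex. So $\E$ is contractible, by Lemma \ref{lem:sweep}(1) applied in $H-\tau$.

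For a vertex $T'$ of $\LL$, let $\E_{T'}\subset\E$ be spanned by the disks that lie in $T'$ and miss its wall. The region $\overline{T'-T}$ is a product between the two walls. It contains a properly embedded rectangle with two sides on $\partial P$, one side any prescribed vertical arc of the inner wall outside $\lambda\times I$, and one side on the outer wall meeting $S$ in $k(T')<k$ points. Every transverse position of such a rectangle has an arc returning to the inner wall, and so contains a vertex of $\E_{T'}$. The same argument, applied in $\overline{T'-T}$, shows that $\E_{T'}$ is contractible.

Let $\LL_0$ be a finite subcomplex of $\LL$. The complexes $\E_{T'}$ are contractible and grow with $T'$. So there is a map $u:\LL_0\to\E$ that sends each simplex with largest vertex $T'$ into $\E_{T'}$. It is null-homotopic in some finite subcomplex $C$ of $\E$. For each simplex $\sigma$ of $C$, choose a regular neighborhood $T_\sigma$ of $T\cup\sigma$, with $T_\sigma<T_{\sigma'}$ when $\sigma\subsetneq\sigma'$. Take them so thin that they miss $\tau$, and that $T_\sigma<T'$ whenever $T'\in\LL_0$ and $\sigma\in\E_{T'}$.

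By Lemma \ref{lem:bridge}, the rule $\sigma\mapsto T_\sigma$ is a simplicial map $v$ from the barycentric subdivision of $C$ to $\LL$. On a simplex of $\LL_0$ with largest vertex $T'$, both $v\circ u$ and the inclusion take values in the cone spanned by the vertices $\le T'$ of $\LL$. Hence the two maps are homotopic, and $\LL_0$ is null-homotopic.
\end{proof}

\begin{lemma}\label{lem:walls}
Let $W$ be the union of the walls of a non-empty simplex of $\T_1(K,\emptyset)$. Then $\A(P-W)$ is contractible.
\end{lemma}

\begin{proof}
Choose product coordinates on $P$ in which all these walls are vertical, their meridians are horizontal, and the other circles of $S\cap W$ lie in thin vertical strips. Let $N$ be $P$ cut along $W$. Let $Q\subset N$ consist of a vertical cutting system for the largest column and one vertical rectangle between each two consecutive walls, all avoiding the strips, and perturb it to be transverse to $S$.

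Let $Q'$ be a position without tangencies of a union of parallel copies of $Q$. Then $W\cup Q'$ is isotopic to $\Gamma\times I$, where $\Gamma\subset F$ is a connected graph whose complementary regions are disks. In particular the components of $\Int P-W-Q'$ are open balls.

Each wall contains one meridian, and each rectangle contains one arc of intersection with $S$. These form a graph $G$, and we can choose the isotopy to take $G$ to $\Gamma\times\{1/2\}$. Since $S$ is transverse to the walls and rectangles, a regular neighborhood $Z$ of $G$ in $S$ is homeomorphic to a regular neighborhood of $\Gamma$ in $F$. So $Z$ is connected of genus $g$. As $0<g<h$, some curve of $\partial Z$ is essential in $S$. By Lemma \ref{lem:ball}, the complex $\A(P-W-Q')$ is contractible. Now apply Lemma \ref{lem:sweep}(2).
\end{proof}

\begin{proposition}\label{prop:contractible}
If $S$ is odd and $g<h<3g$, then $\CC_S$ is contractible.
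\end{proposition}

\begin{proof}
We use the following fact \cite[Section 1]{Quillen}. If a subset of a product of two posets is closed under passing to smaller elements, and all its fibers over one factor are contractible, then its projection to that factor is a homotopy equivalence.

Let $L$ be a finite subcomplex of $\A$. Starting from an unknotted arc, form the family of arcs $K_t$, $t\in CL$, as in Section $2$. Let $\ZZ_t$ be the poset of pairs $(\rho,\tau)$ of non-empty simplices, where $\rho\in\T_1(K_t,\emptyset)$ and $\tau\in\A$ misses the walls of $\rho$. Projecting to $\rho$ and using Lemmas \ref{lem:walls} and \ref{lem:thin}, we see that $\ZZ_t$ is contractible.

For $t$ in the base of $CL$, let $\ZZ'_t\subset\ZZ_t$ consist of the pairs such that $\tau$ is a face of the simplex $\{D:t_D>1/2\}$ and $\rho\in\T_1(K_t,\tau)$. Projecting to $\tau$ and using Lemma \ref{lem:thin}, we see that $\ZZ'_t$ is contractible too.

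The set of $t$ for which $K_t$ is a core of a given column is open. So the order complexes of $\ZZ_t$ and of $\ZZ'_t$ form open families. By Lemma \ref{lem:select}, there is a selection for $(\ZZ'_t)$ over the base, and it extends to a selection for $(\ZZ_t)$ over $CL$. Composing with $(\rho,\tau)\mapsto\tau$ gives a map $CL\to\A$. It sends each point $t$ of the base into the simplex $\{D:t_D>0\}$, so its restriction to the base is homotopic to the inclusion of $L$. Thus $\A$ is contractible, and so is its retract $\CC_S$.
\end{proof}

\section{Construction of essential spheres}

We now show that the lower bound is attained. For $s=0$ our sphere is the iterated suspension used by Lee \cite{Lee}, following \cite{Bachman-Johnson}. For $s>0$ one of its factors is replaced by a cyclic analogue of the sphere of Birman, Broaddus and Menasco \cite{BBM}, which was used for $S^3$ in \cite{Campisi-Torres}.

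\begin{proposition}\label{prop:sphere}
Let $S=F_{n,s}$, where $n\ge 1$ and $s\ge 0$ is arbitrary. Then $\widetilde H_{n+2s-1}(\CC_S;\mathbb Z/2)\ne0$.
\end{proposition}

\begin{proof}
Take level copies $\Sigma_0,\dots,\Sigma_n$ of $F$ in $P$, in order, and disjoint parallel copies $\alpha_1,\dots,\alpha_n$ of a non-separating curve of $F$. Join $\Sigma_0$ to $\Sigma_1$ by $s+1$ thin vertical tubes over points of $\alpha_1$. For $i\ge2$, join $\Sigma_{i-1}$ to $\Sigma_i$ by one tube over a point of $\alpha_i$. The result is a Heegaard surface with the genus and parity of $F_{n,s}$, so we may take it as $S$.

The tubes between $\Sigma_{i-1}$ and $\Sigma_i$ cut the part of $\alpha_i\times I$ between these levels into rectangles. These rectangles and the cross-sections of the tubes are compressing disks. For $i\ge 2$, let $d_i$ be the boundary of the rectangle and $e_i$ the boundary of the cross-section. For $i=1$, let $r=2s+2$ and list the boundaries in cyclic order as $a_j$, $j\in\mathbb Z/r$, with even $j$ for the tubes. If $s\ge 1$, then consecutive disks meet in a single point, where their boundaries cross, and all other pairs of these disks are disjoint.

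Let $\Lambda_r$ be the complex whose vertices are the non-empty proper cyclic intervals $J\subset\mathbb Z/r$. A set of intervals spans a simplex if any two are nested, or are disjoint and non-adjacent. This complex is dual to the boundary of the cyclohedron, and so is a triangulated $(r-2)$-sphere \cite{Carr-Devadoss}. For $r=2$ it consists of two points.

Let $Y_J$ be a regular neighborhood of $\bigcup_{j\in J}a_j$ in $S$. The corresponding disks form a chain, whose regular neighborhood is a ball meeting $S$ in $Y_J$. By Lemma \ref{lem:ball}(1), some component $v_J$ of $\partial Y_J$ is a vertex of $\CC_S$. So $J\mapsto v_J$ defines a simplicial map
\[
f:\Omega=\Lambda_r*\{d_2,e_2\}*\dots*\{d_n,e_n\}\longrightarrow\CC_S ,
\]
where each $\{d_i,e_i\}$ is a $0$-sphere. Thus $\Omega$ is a sphere of dimension $n+2s-1$.

Let $\K_S\supset\CC_S$ be the complex of all essential simple closed curves of $S$ that are null-homotopic in $P$, up to isotopy. The proposition follows from the next claim.

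\begin{claim}
For every choice of essential components $v_J\subset\partial Y_J$, the mod $2$ cycle $z=f_*[\Omega]$ is not a boundary in $\K_S$.
\end{claim}

For a simplex $\rho$ and a mod $2$ chain $c$, let $c/\rho$ be the sum of the simplices $\sigma-\rho$, over the simplices $\sigma$ of $c$ that contain $\rho$. This is a chain map to the augmented chain complex of the link of $\rho$. So it is enough to find $\rho$ such that $z/\rho$ is not a boundary. If $\rho=f(\rho')$ and each vertex of $\rho$ has just one preimage, then $z/\rho$ is the image of the fundamental cycle of the link of $\rho'$. We use induction on $n+s$.

Case $1$. $s=0$.

Write $e_1=a_0$ and $d_1=a_1$, and take $\rho=\{e_n\}$. The $d_i$ are non-separating, and the $e_i$ are separating and pairwise non-isotopic. So $e_n$ has one preimage. One side of $e_n$ is $\Sigma_n$ minus a disk, and it contains no vertex of $\K_S$ other than $e_n$.

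If $n=1$, the same holds for the other side. Then the link of $\rho$ is empty, and $z/\rho$ generates $\widetilde H_{-1}(\emptyset;\mathbb Z/2)$. If $n>1$, the other side is $S'=F_{n-1}$ minus a disk. Filling in the disk maps the link of $\rho$ simplicially to $\K_{S'}$. It takes $z/\rho$ to the cycle constructed for $S'$, which is not a boundary.

Case $2$. $s\ge 1$.

The surface $Y=Y_{\{1,2\}}$ is a torus with one hole. Put $b=\partial Y$ and $\rho=\{a_1,b\}$. Let $\beta$ be a curve in $\Sigma_0$ that avoids the tubes and crosses $\alpha_1$ once, at a point of $a_1$. Then $a_1$ meets each of $\beta$, $a_0$, $a_2$ exactly once.

The curve $b$ has positive geometric intersection number with each of $\beta$, $a_0$, $a_3$. Indeed, each of these crosses $a_1$ or $a_2$ exactly once, so it cannot be isotoped off $Y$. Nor can it be isotoped into $Y$. For $\beta$, this is because $\beta$ is not null-homotopic in $P$. The curve $a_0$ would be isotopic to $a_2$, but they do not cobound an annulus. The curve $a_3$ would be isotopic to $a_1$, but $a_3$ misses $\beta$.

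On the other hand, $v_J$ misses $a_j$ for $j\in J$, and misses $\beta$ unless $1\in J$. The curves $d_i$ and $e_i$ with $i\ge2$ also miss $\beta$. It follows that $\{1\}$ is the only preimage of $a_1$, and then that $\{1,2\}$ is the only preimage of $b$.

Compress $S$ along $a_2$. This removes one tube and gives our model $S'$ of $F_{n,s-1}$. Its cyclic list of curves is $a'_3,a_4,\dots,a_r=a_0$, where the rectangles of $a_1$ and $a_3$ have merged into that of $a'_3$. The surface $Y$ becomes a disk, which meets $a_0$ and $a'_3$ in one arc each, and these arcs cross once. Every vertex in the link of $\rho$ is a non-peripheral curve in $S-Y$, so this link maps simplicially to $\K_{S'}$.

The link in $\Lambda_r$ of the edge $\{\{1\},\{1,2\}\}$ is spanned by the intervals that properly contain $\{1,2\}$ and those that miss $\{0,1,2,3\}$. The rule $J\mapsto J'=J-\{1,2\}$ identifies it with $\Lambda_{r-2}$, and the compression turns $Y_J$ into a regular neighborhood of the curves of $S'$ indexed by $J'$. So $z/\rho$ is mapped to one of the cycles in the claim for $S'$. By induction it is not a boundary.
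\end{proof}

\section{Classification of topologically minimal surfaces}

\begin{proof}[Proof of Theorem \ref{thm:index}]
The surface $S=F_{n,s}$ carries $\pi_1(F)$, which injects into $\pi_1(M)$. So $S$ does not lie in a ball, and by \eqref{eq:DC} we may work with $\CC_S$. The genus of $S$ is $h=(n+1)g+s$, and its parity is that of $n+1$. As $s<2g$, the largest integer $k\le h/g$ of this parity is $n+1$. Therefore $\nu=n+2s$, and $\ind\CC_S\ge n+2s$ by Proposition \ref{prop:lower}. If $n\ge1$, then Proposition \ref{prop:sphere} and the Hurewicz theorem give the opposite inequality. This proves (1), and (2) is Proposition \ref{prop:contractible}. The surfaces with $n$ odd realize every genus at least $2g$.
\end{proof}

The complex $\CC_S$ does not depend on $M$, and it is a retract of $\D_S$ by Lemma \ref{lem:retract}. This gives the statements about reducible manifolds in the introduction.

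\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $S\subset P$ be topologically minimal and not contained in a ball. By Theorem \ref{thm:index} and \cite{Scharlemann-Thompson}, it is enough to show that $S$ is a Heegaard surface of $P$. We adapt an argument of Bachman \cite[Section 4]{Bachman1}.

Both sides of $S$ are irreducible. On each side, compress $S$ as far as possible and fill in the resulting spheres with balls. This gives compression bodies $V$ and $W$ in $\Int P$ with $\partial_+V=\partial_+W=S$, whose negative boundaries are incompressible in the respective sides. Put $N=V\cup W$. Every vertex of $\CC_S$ bounds a disk in $V$ or $W$, so the proof of Lemma \ref{lem:retract} shows that $\CC_S$ is a retract of $\A(\Int N)$.

Suppose that $\partial N$ has a compressing disk $Q$ in $N$, say with boundary in $\partial_-V$. Every disk isotopic to $Q$ and transverse to $S$ meets $S$ in an essential curve, since otherwise $\partial Q$ would be null-homotopic in $V$. So every such disk contains a shadow. Using nearby parallel copies, we see that $\A(\Int N-Q')$ is contractible for each position $Q'$ of $Q$. By Lemma \ref{lem:sweep}(1), the complex $\A(\Int N)$ is contractible. Then so is $\D_S\simeq\CC_S$, a contradiction.

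Hence $\partial N$ is incompressible in $P$. A closed incompressible surface of positive genus in $F\times I$ is isotopic to a level surface \cite{Waldhausen}. So $N$ is isotopic to the region between two levels, and $S$ is a Heegaard surface of $P$.
\end{proof}

We have not determined the whole homotopy type of the disk complex. Since $F_{n,s}$ is isotopic to $F_{n-2j,\,s+2gj}$, Proposition \ref{prop:sphere} shows that its disk complex has non-zero reduced homology in each of the dimensions
\[
n+2s-1+j(4g-2),\qquad 0\le 2j<n .
\]
In particular, for $n\ge3$ it is not homotopy equivalent to a wedge of spheres of a single dimension.

\begin{question}
For $n\ge1$ and $0\le s<2g$, is the disk complex of $F_{n,s}$ in $F\times I$ homotopy equivalent to a wedge of spheres of these dimensions?
\end{question}

\end{document}
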